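\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bsA}{\boldsymbol{A}}
\newcommand{\bsD}{\boldsymbol{D}}
\newcommand{\bsH}{\boldsymbol{H}}
\newcommand{\bsK}{\boldsymbol{K}}
\newcommand{\bsW}{\boldsymbol{W}}
\newcommand{\bsX}{\boldsymbol{X}}
\newcommand{\bsw}{\boldsymbol{w}}
\newcommand{\e}{\varepsilon}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
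\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Witten index under local trace class hypotheses]
{On the Witten Index under \\ Local Trace Class Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bsD_{\bsA}=(d/dt)+\bsA$ in $L^2(\bbR;\cH)$ be generated by a continuous path of self-adjoint operators $A(t)$ with a common domain and asymptotes $A_\pm$. We assume only that $t\mapsto\psi(A(t))$ has finite variation in trace norm for each $\psi\in C_0^\infty(\bbR)$. For relatively compact paths, functions $\psi$ supported near zero suffice. For a straight path the assumption reduces to the existence of the spectral shift function $\xi(\,\cdot\,;A_+,A_-)$.

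We prove Pushnitski's formula in this generality and show that each regularized Witten index whose defining difference is trace class equals
\[
\lim_{h\downarrow0}\frac1{2h}\int_{-h}^{h}\xi(\nu;A_+,A_-)\,d\nu
\]
whenever this limit exists. If the even part of $\xi$ is bounded from one side near zero, the existence of the limit is also necessary for that of the resolvent or semigroup regularized index. The one-sided bound cannot be relaxed to any growth condition. In particular, the resolvent regularized index may exist while the semigroup regularized index does not, which answers a question of Carey, Gesztesy, Potapov, Sukochev, and Tomilov.
\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

Let $\{A(t)\}_{t\in\bbR}$ be self-adjoint operators in a separable complex Hilbert space $\cH$ which share one domain and have self-adjoint limits $A_\pm$ as $t\to\pm\infty$. With $(\bsA u)(t)=A(t)u(t)$, consider in $L^2(\bbR;\cH)$ the operators
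\begin{equation}\label{1.1}
\bsD_{\bsA}=\frac{d}{dt}+\bsA,\qquad \bsH_1=\bsD_{\bsA}^*\bsD_{\bsA},\qquad \bsH_2=\bsD_{\bsA}\bsD_{\bsA}^*.
\end{equation}
For invertible $A_\pm$ with compact resolvent, the index of $\bsD_{\bsA}$ is the spectral flow of the path \cite{RS95}. Allowing essential spectrum, Pushnitski \cite{Pu08} found the relation
\begin{equation}\label{1.2}
\xi(\lambda;\bsH_2,\bsH_1)=\frac1\pi\int_{-\lambda^{1/2}}^{\lambda^{1/2}}\frac{\xi(\nu;A_+,A_-)\,d\nu}{(\lambda-\nu^2)^{1/2}}\quad\text{for a.e.\ }\lambda>0
\end{equation}
between spectral shift functions when $A'(t)$ is integrable in trace norm. It was extended in \cite{GLMST11} to paths with
\begin{equation}\label{1.3}
\int_\bbR dt\,\|A'(t)\Lambda^{-1}\|_1<\infty,\qquad \Lambda=(A_-^2+I)^{1/2}.
\end{equation}

When $\bsD_{\bsA}$ is not Fredholm, one replaces its index by the Witten indices \cite{BGGSS87}, \cite{GS88}, \cite{CGLNSZ},
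\begin{align}
W_s(\bsD_{\bsA})&=\lim_{\tau\to\infty}\tr\big(e^{-\tau\bsH_1}-e^{-\tau\bsH_2}\big),\label{1.4}\\
W_{r,m}(\bsD_{\bsA})&=\lim_{\tau\to\infty}\tr\big((I+\tau\bsH_1)^{-m}-(I+\tau\bsH_2)^{-m}\big),\quad m\in\bbN,\label{1.5}
\end{align}
with $W_r=W_{r,1}$. The main theorem of Carey, Gesztesy, Potapov, Sukochev, and Tomilov \cite[Theorem 4.3]{CGPST17} assumes \eqref{1.3} and that $0$ is a left and a right Lebesgue point of $\xi(\,\cdot\,;A_+,A_-)$, with values $\xi_L(0_\pm)$. It asserts that
\begin{equation}\label{1.6}
W_r(\bsD_{\bsA})=W_s(\bsD_{\bsA})=[\xi_L(0_+)+\xi_L(0_-)]/2.
\end{equation}

Condition \eqref{1.3} has since been relaxed in two steps. Carey, Levitina, Potapov, and Sukochev \cite{CLPS22} proved \eqref{1.2} and the index formula, again at Lebesgue points, with $\Lambda^{-p-1}$ in place of $\Lambda^{-1}$. Their perturbations are bounded and subject to additional smoothness assumptions. F\"urst and Kevo \cite{FK26} recently obtained the heat trace formula for unbounded perturbations, not necessarily relatively compact, and identified $W_s$ with a generalized spectral flow whenever the latter exists. They assume $\int dt\,\|\Lambda^{-1/2}A'(t)\Lambda^{1/2-\alpha}\|_1<\infty$, the stability of $\dom(|A(t)|^\alpha)$, and bounds for $A'(t)$ along the scale $\dom(\Lambda^s)$, $1\le s\le\alpha$.

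The present paper contains three results.

First, we dispense with smoothness along this scale, with polynomial summability, and with differentiability in $t$. We prove \eqref{1.2} for every norm continuous path $A(t)\Lambda^{-1}$ such that
\begin{equation}\label{1.7}
t\mapsto\psi(A(t))\ \text{ has finite variation in trace norm for all }\psi\in C_0^\infty(\bbR).
\end{equation}
This covers the settings listed above (Remark \ref{r2.4}). For a straight path $A_-+\theta(t)(A_+-A_-)$, condition \eqref{1.7} is equivalent to $\psi(A_+)-\psi(A_-)$ being trace class. That is the condition needed to define the right-hand side of \eqref{1.2} by the trace formula, so for straight paths no extra hypothesis remains. If the path is relatively compact, \eqref{1.7} is needed only for $\psi$ supported in some neighborhood of zero, and \eqref{1.2} then holds for small $\lambda$.

Second, we remove the Lebesgue point hypothesis. Provided the differences in \eqref{1.4}, \eqref{1.5} are trace class for large $\tau$, our principal result (Theorem \ref{t5.3}) gives
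\begin{equation}\label{1.8}
W_s(\bsD_{\bsA})=W_{r,m}(\bsD_{\bsA})=\lim_{h\downarrow0}\frac1{2h}\int_{-h}^h\xi(\nu;A_+,A_-)\,d\nu
\end{equation}
whenever the last limit exists. If the even part of $\xi$ is bounded from one side near zero, as it is for monotone paths, then the existence of any one of these limits implies that of the others.

Third, it is asked in \cite[Section 3, Remark 3.7]{CGPST17} whether $W_r$ and $W_s$ are equivalent once both differences are trace class. Theorem \ref{t6.1} shows that they are not, even for bounded trace class paths and with $\xi$ growing arbitrarily slowly at zero.

Two questions are not settled here. We do not treat paths with varying domains. For paths that are not straight, we do not know whether \eqref{1.7} can be replaced by the bare existence of both spectral shift functions in \eqref{1.2}.

The proof of \eqref{1.2} does not rely on its earlier versions. We compare $\bsD_{\bsA}$ with the operator of a mollified and slowed down path, show that the relevant trace is unchanged, and evaluate it in the adiabatic limit. Adiabatic deformation is a classical device in index theory, and the invariance step follows the supersymmetric arguments of \cite{GS88} and \cite{BMS88}. Our normalization of $\xi$ is a form of the Birman--Solomyak formula \cite{BS75}. Hypotheses that are local in the energy go back to Birman's local trace class theory (see \cite[Ch.~6]{Ya92}) and to the trace compatible operators of Azamov and Sukochev \cite{AS08}. The Tauberian argument is of the type introduced by Karamata and used by Loomis \cite{Lo43} for the converse of Fatou's theorem.

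Section \ref{s2} contains the hypotheses and the construction of $\xi(\,\cdot\,;A_+,A_-)$. Slowly varying paths are treated in Section \ref{s3}, and \eqref{1.2} is proved in Section \ref{s4}. Section \ref{s5} computes the Witten index, and Section \ref{s6} presents the counterexamples. Appendix \ref{sA} contains the abstract operator lemmas.

We close with notation. The trace class is $\cB_1$, with norm $\|\cdot\|_1$, and $\Var$ denotes total variation with respect to this norm. For self-adjoint $S$, $E_S^c$ is the spectral projection onto $[-c,c]$. Boldface denotes multiplication operators in $L^2(\bbR;\cH)$, except that $\Lambda$ is used in both spaces. Products such as $\Lambda^{-1}A'(t)$ stand for their bounded extensions. We fix a real $\phi_1\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$ and put
\begin{equation}\label{1.9}
\phi_c(x)=\phi_1(x/c),\qquad \beta_c(x)=(x+i)\phi_c(x).
\end{equation}

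\section{The Spectral Shift Function of a Continuous Path}\label{s2}

For $J\subseteq[-\infty,\infty]$ an interval, let $V(\psi;J)$ be the trace norm variation of $t\mapsto\psi(A(t))$ on $J$, and let $V(\psi)=V(\psi;[-\infty,\infty])$.

\begin{hypothesis}\label{h2.1}
$(i)$ The operators $A(t)$, $t\in[-\infty,\infty]$, are self-adjoint on a common domain $\cW$, $A_\pm=A(\pm\infty)$, and $t\mapsto A(t)\Lambda^{-1}$ is norm continuous on $[-\infty,\infty]$.\\
$(ii)$ One of the following holds.

$(a)$ $V(\psi)<\infty$ for all $\psi\in C_0^\infty(\bbR)$. In this case put $\varrho=\infty$.

$(b)$ $(A(t)-A_-)\Lambda^{-1}$ is compact for all $t$, and for some $r_0>0$ one has $V(\psi)<\infty$ for all $\psi\in C_0^\infty((-r_0,r_0))$. In this case put $\varrho=r_0/2048$.
\end{hypothesis}

A family satisfying item $(i)$ is called a \emph{path}. By compactness of $[-\infty,\infty]$, a path admits $M\ge1$ with
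\begin{equation}\label{2.1}
M^{-1}\|\Lambda x\|\le\|(A(t)\pm i)x\|\le M\|\Lambda x\|,\qquad x\in\cW,
\end{equation}
and $\omega(h)=\sup_{|s-t|\le h}\|(A(s)-A(t))\Lambda^{-1}\|$ tends to $0$ as $h\downarrow0$. Unless stated otherwise, constants $C$ depend only on $M$, on the parameters $a,c$ below, and on fixed cutoff functions.

\emph{Rescaling} by $r>0$ means passing to the path $r^{-1}A(t/r)$. This replaces $V(\psi)$ by $V(\psi(\cdot/r))$ and, up to a common unitary equivalence, $\bsH_j$ by $r^{-2}\bsH_j$. If $r\ge1$, the constant $M$ can be kept, and the new modulus of continuity is at most $\omega(h/r)$.

If $S,S'$ are self-adjoint on $\cW$ and $w=\beta_c(S')-\beta_c(S)$, then $\Im w=\phi_c(S')-\phi_c(S)$ and
\begin{equation}\label{2.2}
(S'-S)\phi_c(S)=w-(S'+i)\Im w .
\end{equation}
Hence, if $S'$ obeys \eqref{2.1},
\begin{equation}\label{2.3}
\|\Lambda^{-1}(S'-S)E_S^c\|_1\le(M+1)\|\beta_c(S')-\beta_c(S)\|_1.
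\end{equation}

We call a path \emph{absolutely continuous} if $A(t)x=A(0)x+\int_0^tds\,A'(s)x$ for $x\in\cW$, where $A'(s)$ is symmetric on $\cW$ and $v(s)=\|A'(s)\Lambda^{-1}\|$ is locally integrable. For such a path and $c\ge1$, put
\begin{equation}\label{2.4}
n_c(t)=\|\Lambda^{-1}A'(t)E_{A(t)}^c\|_1,\qquad N_c=\int_\bbR dt\,n_c(t).
\end{equation}
If $N_c<\infty$, then
\begin{equation}\label{2.5}
\mu(\chi)=\int_\bbR dt\,\tr\big(E^c_{A(t)}A'(t)E^c_{A(t)}\chi(A(t))\big)
\end{equation}
defines a real measure on $(-c,c)$ of total variation at most $CN_c$. Enlarging $c$ extends this measure.

\begin{lemma}\label{l2.2}
Let $A$ be absolutely continuous with $N_c<\infty$, and let $\psi\in C_0^\infty((-c,c))$. Then $\psi(A(t))$ is an indefinite integral of a function $K_\psi(t)$ with $\|K_\psi(t)\|_1\le C_\psi n_c(t)$. In particular, $V(\psi)\le C_\psi N_c$. For bounded continuous $\chi$,
\begin{equation}\label{2.6}
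\int_\bbR dt\,\tr\big(\chi(A(t))K_\psi(t)\big)=\mu(\chi\psi').
\end{equation}
\end{lemma}
\begin{proof}
Write $R_z=(A(t)-z)^{-1}$ and $E=E^c_{A(t)}$. By \eqref{A.1} and the resolvent identity, the first assertion holds with $K_\psi=-\int R_zA'R_z\,d\sigma_\psi(z)$. Since $(I-E)R_z$ is analytic for $|\Re z|<c$, we have $(I-E)K_\psi(I-E)=0$. Both $K_\psi E$ and $EK_\psi$ have trace norm at most $C_\psi n_c(t)$, because $\|R_z\Lambda\|\le C/|\Im z|$ on the support of $\sigma_\psi$. The off-diagonal blocks do not contribute to the trace, so
\[
\tr(\chi(A)K_\psi)=-\int\tr\big(EA'E\chi(A)R_z^2\big)\,d\sigma_\psi(z)=\tr\big(EA'E(\chi\psi')(A)\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{p2.3}
A path satisfies Hypothesis \ref{h2.1}\,$(ii)(a)$ in each of the following cases.\\
$(i)$ It is absolutely continuous and $N_c<\infty$ for all $c$.\\
$(ii)$ It is absolutely continuous, $v\in L^1(\bbR)$, and $\int dt\,\|\Lambda^{-1}A'(t)E^c_{A_-}\|_1<\infty$ for all $c$.\\
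$(iii)$ $A(t)=A_-+\theta(t)(A_+-A_-)$, with $\theta$ continuous and nondecreasing from $0$ to $1$, and $\psi(A_+)-\psi(A_-)\in\cB_1$ for all $\psi\in C_0^\infty(\bbR)$.

If in $(iii)$ the operator $(A_+-A_-)\Lambda^{-1}$ is compact and the trace class condition is assumed only for $\psi$ supported in some neighborhood of zero, then Hypothesis \ref{h2.1}\,$(ii)(b)$ holds.
\end{proposition}
\begin{proof}
Case $(i)$ follows from Lemma \ref{l2.2}. In case $(ii)$, let $P=E_{A_-}^{4Mc}$ and $n(t)=\|\Lambda^{-1}A'(t)P\|_1$. Lemma \ref{lA.2} with $S_0=A_-$, $S_1=A(t)$, $\kappa=M$, $F=0$ gives $\|(I-P)E^c_{A(t)}\|_1\le C\|n\|_{L^1}$. Therefore $n_c(t)\le n(t)+Cv(t)\|n\|_{L^1}$, and $(i)$ applies. In case $(iii)$ we may take $\theta$ smooth, since $V$ does not depend on the parametrization. Then $(ii)$ applies by \eqref{2.3}.

For the last assertion, rescale so that $\beta_8(A_+)-\beta_8(A_-)\in\cB_1$. The operator $A_-(A(t)+i)^{-1}$ is a contraction plus a compact operator, and the latter ranges over a norm compact set. Thus Lemma \ref{lA.2} applies with $c=1$, $\kappa=2$, and $F$ taken from a finite set of finite rank operators. The argument for $(ii)$ now gives $N_1<\infty$.
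\end{proof}

Rescaling this proof gives, for $r\ge1$ and with $C,c$ independent of $r$,
\begin{equation}\label{2.7}
V(\psi(\cdot/r))\le C\int_\bbR dt\,\big\|(A_-^2+r^2)^{-1/2}A'(t)E^{cr}_{S}\big\|_1,
\end{equation}
where $S=A(t)$ in case $(i)$ and $S=A_-$ in case $(ii)$.

\begin{remark}\label{r2.4}
Condition \eqref{1.3} falls under $(i)$, and the bounded $p$-relative trace class paths of \cite{CLPS22} fall under $(ii)$. Under \cite[Hypothesis 2.7]{FK26} with $\alpha>1$, the operators $\Lambda^{\alpha-1/2}E^c_{A(t)}$ are bounded uniformly in $t$, so $(i)$ applies. Case $(iii)$ includes every straight path with trace class resolvent difference of the asymptotes. $\Diamond$
\end{remark}

Next we mollify. For $\e>0$ with $\omega(\e)\le1/(2M)$, let
\begin{equation}\label{2.8}
A_\e(t)=\frac1\e\int_t^{t+\e}ds\,A(s),\qquad A_\e'(t)=\frac{A(t+\e)-A(t)}{\e}.
\end{equation}
Then $\|(A_\e(t)-A(t))\Lambda^{-1}\|\le\omega(\e)$. By the Kato--Rellich theorem, $A_\e$ is a path with asymptotes $A_\pm$, constant $2M$, and modulus of continuity at most $\omega$. It is of class $C^1$, meaning that $A_\e(t)\Lambda^{-1}$ is $C^1$ in norm. Its function $v$ is bounded by $\omega(\e)/\e$ and tends to zero at infinity.

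\begin{lemma}\label{l2.5}
If $V(\beta_{8c})<\infty$, then $A_\e$ satisfies $N_c\le CV(\beta_{8c})$, and for $\psi\in C_0^\infty((-c,c))$,
\[
\int_\bbR dt\,\|\psi(A_\e(t))-\psi(A(t))\|_1\le C_\psi\,\e\,V(\beta_{8c}).
\]
\end{lemma}
\begin{proof}
Let $V_t=V(\beta_{8c};[t,t+\e])$, so that $\int dt\,V_t\le\e V(\beta_{8c})$, and let $P=E^{8c}_{A(t)}$. By \eqref{2.3}, $\|\Lambda^{-1}(A(s)-A(t))P\|_1\le CV_t$ for $s\in[t,t+\e]$. Averaging gives the same bound with $A_\e(t)$ in place of $A(s)$. Since $\|A(t)(A_\e(t)+i)^{-1}\|\le2$, Lemma \ref{lA.2} yields
\[
\|\psi(A_\e(t))-\psi(A(t))\|_1\le C_\psi V_t,\qquad \|(I-P)E^c_{A_\e(t)}\|_1\le CV_t.
\]
Inserting $I=P+(I-P)$ gives $\|\Lambda^{-1}A_\e'(t)E^c_{A_\e(t)}\|_1\le CV_t/\e$. It remains to integrate in $t$.
\end{proof}

\begin{theorem}\label{t2.6}
Assume Hypothesis \ref{h2.1}. There is a unique real, locally integrable function $\xi=\xi(\,\cdot\,;A_+,A_-)$ on $(-\varrho,\varrho)$ such that, for $\chi,\psi\in C_0^\infty((-\varrho,\varrho))$,
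\begin{equation}\label{2.9}
\int_{-\infty}^\infty\tr\big(\chi(A(t))\,d\psi(A(t))\big)=\int\xi(\nu)\chi(\nu)\psi'(\nu)\,d\nu,
\end{equation}
the left-hand side being a Riemann--Stieltjes integral. It satisfies
\begin{equation}\label{2.10}
\tr\big(\psi(A_+)-\psi(A_-)\big)=\int\xi(\nu)\psi'(\nu)\,d\nu.
\end{equation}
On $(-r,r)$, for $r\le\varrho$ finite, $\xi$ is the $L^1$-limit as $\e\downarrow0$ of the densities of the measures $\mu_\e$ associated with $A_\e$ by \eqref{2.5}.
\end{theorem}
\begin{proof}
Uniqueness is clear. After rescaling we may work on $(-1,1)$, with $V(\psi)<\infty$ for all $\psi\in C_0^\infty((-48,48))$. Lemma \ref{l2.5} applies with $c=3$.

Let $u=e^{2\pi i\vartheta}$, where $\vartheta$ is smooth, equals $0$ on $(-\infty,-2]$ and $1$ on $[2,\infty)$, and has positive derivative in between. Then $u(A_+)-u(A_-)\in\cB_1$. Krein's theorem for unitary operators \cite[Sect.~8.5]{Ya92} provides an integrable function $\eta$ on the circle with $\tr(\Psi(u(A_+))-\Psi(u(A_-)))=\int\eta\,d\Psi$ for all smooth $\Psi$. Each $\psi\in C_0^\infty((-1,1))$ is of the form $\Psi\circ u$. Hence \eqref{2.10} holds with some $\xi_0\in L^1((-1,1))$.

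By \eqref{2.6} with $\chi=1$, the left-hand side of \eqref{2.10} also equals $\mu_\e(\psi')$. Thus $d\mu_\e=(\xi_0+c_\e)\,d\nu$ on $(-1,1)$ for a constant $c_\e$. By \eqref{2.6} and an integration by parts, $\mu_\e(\chi\psi')$ differs from the left-hand side of \eqref{2.9} by
\[
\int\tr\big([\chi(A_\e)-\chi(A)]\,d\psi(A_\e)\big)-\int\tr\big([\psi(A_\e)-\psi(A)]\,d\chi(A)\big).
\]
The brackets tend to zero uniformly in operator norm, and the variations are bounded by Lemmas \ref{l2.2} and \ref{l2.5}. So the difference tends to zero. Consequently $c_\e$ converges, and $\xi=\xi_0+\lim c_\e$ has all the stated properties.
\end{proof}

The proof shows that $\xi\ge0$ if $A(t)$ is nondecreasing, and that in case $(a)$,
\begin{equation}\label{2.11}
\int_{-r}^r|\xi(\nu)|\,d\nu\le Cr\,V(\beta_{24}(\cdot/r)),\qquad r\ge1.
\end{equation}
For a straight path with $A_+-A_-\in\cB_1$, \eqref{2.9} is the Birman--Solomyak formula \cite{BS75}, so $\xi$ is Krein's integrable spectral shift function.

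\section{The Operator $\bsD_{\bsA}$ for Slowly Varying Paths}\label{s3}

Let $\bsW=W^{1,2}(\bbR;\cH)\cap L^2(\bbR;\cW)$, with norm $\|u\|_{\bsW}=\|u'\|+\|\Lambda u\|$. Define $\bsD_\pm=\pm(d/dt)+\bsA$ on $\bsW$, so that $\bsD_{\bsA}=\bsD_+$, and put
\[
\cD=\begin{pmatrix}0&\bsD_-\\ \bsD_+&0\end{pmatrix},\qquad
\gamma=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\Pi=\big(I-d^2/dt^2\big)^{-1/2}.
\]
Operators in $L^2(\bbR;\cH)$ act diagonally in the doubled space. For a $C^1$ path with bounded $v$, integration by parts for $u\in C_0^1(\bbR;\cW)$ and density give
\begin{equation}\label{3.1}
\|\bsD_\pm u\|^2=\|u'\|^2+\|\bsA u\|^2\mp(u,\bsA'u),\qquad u\in\bsW.
\end{equation}
The following lemma is standard (cf.\ \cite{RS95}, \cite{Ra04}). We prove it to record the dependence of the constant.

\begin{lemma}\label{l3.1}
For every path, $\cD$ is self-adjoint. In particular, $\bsD_{\bsA}^*=\bsD_-$ and $\cD^2=\bsH_1\oplus\bsH_2$. Moreover,
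\begin{equation}\label{3.2}
\|u\|_{\bsW}\le C(\|\bsD_\pm u\|+\|u\|),\qquad u\in\bsW,
\end{equation}
where $C$ depends only on $M$ and on a number $\e>0$ with $\omega(\e)\le1/(8M)$.
\end{lemma}
\begin{proof}
Applying \eqref{3.1} to $A_\e$ gives
\[
\|u'\|^2+\frac{\|\Lambda u\|^2}{8M^2}\le\|\pm u'+\bsA_\e u\|^2+(1+2M^2\e^{-2})\|u\|^2.
\]
The first term on the right is at most $2\|\bsD_\pm u\|^2+\|\Lambda u\|^2/(32M^2)$, which proves \eqref{3.2}. Since $\cD$ is symmetric, the maps $\cD\pm i$ from $\bsW\oplus\bsW$ to the doubled space are bounded below. The same bound holds for the stopped paths $A(\min(t,s))$, $s\in[-\infty,\infty]$, whose operators depend norm continuously on $s$. For $s=-\infty$ these maps are onto, by the Fourier transform. The method of continuity shows that they are onto for $s=\infty$.
\end{proof}

\begin{lemma}\label{l3.2}
Let $A$ be a $C^1$ path with $\delta=\sup v\le1$. Then $\dom(\bsH_1)=\dom(\bsH_2)$, $\bsH_2=\bsH_1+2\bsA'$, and
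\begin{equation}\label{3.3}
\|\Pi^{-1}\Lambda(\bsH_j\pm i)^{-1}\|+\|\Pi^{-2}(\bsH_j\pm i)^{-1}\|\le C.
\end{equation}
There is $\delta_0=\delta_0(M)\in(0,1]$ such that $\delta\le\delta_0$ implies
\begin{equation}\label{3.4}
\|\bsA(\cD\pm i)^{-1}\|\le2,\qquad\|\bsH_1(\bsH_2+i)^{-1}\|\le2.
\end{equation}
\end{lemma}
\begin{proof}
The first two assertions follow from \eqref{3.1}, since $\bsA'$ is bounded from the form domain $\bsW$ into $L^2(\bbR;\cH)$. Let $u\in\dom(\bsH_1)$. By \eqref{3.2}, $u$ and $y=\bsD_+u$ have $\bsW$-norm at most $C\|(\bsH_1\pm i)u\|$. The difference quotients $u_h=h^{-1}(u(\cdot+h)-u)$ satisfy $\|\bsD_+u_h\|\le\|y'\|+\|\Lambda u\|$. By \eqref{3.2} they are bounded in $\bsW$, so $\|u'\|_{\bsW}\le C\|(\bsH_1\pm i)u\|$. This gives \eqref{3.3} for $j=1$, and $j=2$ is the same. Finally, \eqref{3.1} and \eqref{3.2} bound both norms in \eqref{3.4} by $1+C\delta$.
\end{proof}

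We call a $C^1$ path \emph{slow} if $\sup v\le\delta_0(M)$. For $g\in C_0^\infty(\bbR)$ let
\begin{equation}\label{3.5}
g^\sharp(\nu)=\frac1\pi\int_\bbR dp\,g'(p^2+\nu^2)=\frac1\pi\int_{\nu^2}^\infty\frac{g'(\lambda)\,d\lambda}{(\lambda-\nu^2)^{1/2}},
\end{equation}
and let $\Gamma_tu=(\Pi u)(t)$, as in Lemma \ref{lA.4}.

\begin{lemma}\label{l3.3}
Let $A$ be slow, $\delta=\sup v$, $a\ge8$, $N=N_{16a}<\infty$, $\phi=\phi_{8a}$, and $f,g\in C_0^\infty((-1,1))$.\\
$(i)$ One has $\|(I-\phi(\bsA))E^a_{\cD}\|_1\le CN$.\\
$(ii)$ One has $\|g(\bsH_2)-g(\bsH_1)\|_1\le C\|g\|_{C^4}N$, and
\begin{equation}\label{3.6}
\Big|\tr\big(g(\bsH_2)-g(\bsH_1)\big)-2\int_\bbR dt\,\tr\big(X(t)\Gamma_tY_1Y_2^*\Gamma_t^*\big)\Big|\le C_g\,\delta N,
\end{equation}
where $X(t)=\Lambda^{-1}A'(t)\phi(A(t))$ and
\[
Y_1=\Pi^{-1}(\bsH_1+i)g'(\bsH_1),\qquad Y_2=\Pi^{-1}\Lambda(\bsH_2-i)^{-1}.
\]
$(iii)$ Let $\wti A$ be another path with the same $A_-$ and $M$, and let $w(t)=\beta_{8a}(\wti A(t))-\beta_{8a}(A(t))$. Suppose that $\|\cD(\wti\cD+i)^{-1}-F\|\le a/4$ for some $F\in\cB_1$. Then
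\[
\|f(\wti\cD)-f(\cD)\|_1\le C\|f\|_{C^4}\Big(N+\|F\|_1+\Var w+\int_\bbR dt\,\|w(t)\|_1\Big),
\]
where $C$ also depends on the constant in \eqref{3.2} for $\wti A$.
\end{lemma}
\begin{proof}
$(i)$ Let $Q=I-\phi(\bsA)$ and $R=(\cD+i)^{-1}$. The operator $\phi(\bsA)$ preserves $\bsW$, and $[\bsD_\pm,\phi(\bsA)]=\pm\bsK_\phi$. By \eqref{3.2} and Lemmas \ref{l2.2} and \ref{lA.4}\,$(i)$,
\[
\|QR-RQ\|_1=\|R[\cD,\phi(\bsA)]R\|_1\le C\|\Pi\bsK_\phi\Pi\|_1\le CN.
\]
Moreover $RQ=LQ$ with $L=R(I-E^{8a}_{\bsA})$, and $\|L\|\le1/(4a)$ by \eqref{3.4}. Lemma \ref{lA.1} proves the claim.

$(ii)$ Put $P=E^8_{\bsH_1}$ and
\[
Z=(\bsH_2+i)^{-1}-(\bsH_1+i)^{-1}=-2(\bsH_2+i)^{-1}\bsA'(\bsH_1+i)^{-1}.
\]
Then $\|Z\|\le C\delta$. Decompose
\[
(\bsH_2+i)^{-1}\bsA'P=Y_2^*\,(\Pi\bsX\Pi)\,\Pi^{-1}P+Y_2^*\Pi\,(\Lambda^{-1}\bsA')\,QP.
\]
The first term has trace norm at most $CN$, by \eqref{3.3} and Lemma \ref{lA.4}\,$(i)$. The second has trace norm at most $C\delta N$, by item $(i)$ and $P\oplus0\le E^a_\cD$. Now apply Lemma \ref{lA.2} to $S_0=\bsH_1$, $S_1=\bsH_2$, with $c=1$, $\kappa=2$, $F=0$. This gives the trace norm bound. It also shows that the trace equals
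\[
2\tr\big((\bsH_2+i)^{-1}\bsA'P(\bsH_1+i)g'(\bsH_1)\big)=2\tr\big(Y_2^*\,\Pi\bsX\Pi\,Y_1\big)+O(\delta N),
\]
up to an error $O(\delta N)$. Lemma \ref{lA.4}\,$(i)$ turns this into \eqref{3.6}.

$(iii)$ Let $P=E^a_\cD$ and $Z=(\wti\cD+i)^{-1}-R$. By the resolvent identity and \eqref{3.2} for $\wti A$,
\[
\|ZP\|_1\le C\|\Lambda^{-1}(\wti\bsA-\bsA)P\|_1.
\]
Insert $I=Q+\phi(\bsA)$ in front of $P$. The term with $Q$ is bounded by $CN$. By \eqref{2.2} and \eqref{3.3}, the other term is bounded by $C(\|\bsw\Pi^2\|_1+\|(\Im\bsw)\Pi^2\|_1)$. Conclude by Lemma \ref{lA.4}\,$(ii)$ and by Lemma \ref{lA.2} with $c=1$, $\kappa=a/4$.
\end{proof}

Now let $B$ be a $C^1$ path with $v(t)\to0$ as $|t|\to\infty$. For $T\ge0$ define
\begin{equation}\label{3.7}
\rho_T(t)=\int_0^tds\,\max(1,Tv(s)),\qquad B_T=B\circ\rho_T^{-1}.
\end{equation}
Then $B_0=B$, and $B_T$ is a $C^1$ path with $\|B_T'(t)\Lambda^{-1}\|\le1/T$. It has the same $M$ and $N_c$ as $B$, and its modulus of continuity is no larger. Since $\{t\,|\,Tv(t)\ge1\}$ is compact, $\rho_T(t)-t$ is bounded in $t$ and depends continuously on $T$ in the supremum norm. By \eqref{3.2}, the operators $\cD_{B_T}$ are therefore norm resolvent continuous in $T$.

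\begin{lemma}\label{l3.4}
Suppose in addition that $B$ has $N_{16a}<\infty$ for some $a\ge8$. Let $\mu$ be its measure \eqref{2.5}, and let $\bsH_{j,T}$ be associated with $B_T$. Then, for $g\in C_0^\infty((-1,1))$,
\[
\lim_{T\to\infty}\tr\big(g(\bsH_{2,T})-g(\bsH_{1,T})\big)=\mu(g^\sharp).
\]
\end{lemma}
\begin{proof}
Apply \eqref{3.6} to $B_T$ and substitute $\rho_T(t)$ for the integration variable. Up to $O(1/T)$, the trace equals
\[
2\int_\bbR dt\,\tr\big(X(t)\,\Gamma_0Y_1Y_2^*\Gamma_0^*\big).
\]
Here $X(t)=\Lambda^{-1}B'(t)\phi_{8a}(B(t))$ does not depend on $T$, and $Y_1,Y_2$ are formed from the translated path $s\mapsto B_T(\rho_T(t)+s)$.

Fix $t$. The translated path differs from the constant path $B(t)$ by at most $|s|/T$ in the norm $\|\cdot\,\Lambda^{-1}\|$, and it is uniformly bounded in that norm. Its operator $\cD$ thus converges on the common domain, hence in the strong resolvent sense, to that of the constant path. For the latter, $\bsH_1=\bsH_2=-d^2/dt^2+B(t)^2$. The operators $Y_1^*,Y_2^*$ are uniformly bounded by \eqref{3.3} and converge on $\dom(\Pi^{-1}\Lambda)$, so they converge strongly. By the Fourier transform, $\Gamma_0Y_1Y_2^*\Gamma_0^*$ converges weakly and boundedly to
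\[
\frac1{2\pi}\int_\bbR dp\,g'(p^2+B(t)^2)\Lambda=\frac12g^\sharp(B(t))\Lambda.
\]
Since $\|X(\cdot)\|_1$ is integrable, dominated convergence gives the limit $\int dt\,\tr(X(t)g^\sharp(B(t))\Lambda)$. By cyclicity of the trace this is $\mu(g^\sharp)$.
\end{proof}

\section{Pushnitski's Formula}\label{s4}

\begin{theorem}\label{t4.1}
Assume Hypothesis \ref{h2.1} and let $g\in C_0^\infty((-\infty,\varrho^2))$. Then $g(\bsH_2)-g(\bsH_1)\in\cB_1$, and
\begin{equation}\label{4.1}
\tr\big(g(\bsH_2)-g(\bsH_1)\big)=\int\xi(\nu)g^\sharp(\nu)\,d\nu=\int_0^{\varrho^2}\xi(\lambda;\bsH_2,\bsH_1)g'(\lambda)\,d\lambda,
\end{equation}
where $\xi(\,\cdot\,;\bsH_2,\bsH_1)$ is given on $(0,\varrho^2)$ by \eqref{1.2}.
\end{theorem}
\begin{proof}
The second equality is Fubini's theorem. Since $\bsH_j\ge0$, rescaling reduces the first to $g\in C_0^\infty((-1,1))$, with $r_0=2048$ in case $(b)$. Fix a small $\e>0$, put $B=A_\e$, and choose $T_0$ such that $B_{T_0}$ is slow. Let $\mathcal F$ be the family consisting of $A$ and all $B_T$, $T\ge0$.

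\emph{Step 1. There is $a\ge8$ such that $V(\beta_{128a})<\infty$ and, for each $\wti A\in\mathcal F$, there is $F\in\cB_1$ with $\|\cD_{B_{T_0}}(\wti\cD+i)^{-1}-F\|\le a/4$.}

In case $(a)$, the constant in \eqref{3.2} is uniform over $\mathcal F$, so we take $F=0$ and $a$ large. In case $(b)$ we take $a=8$. The function $(\wti A(t)-B_{T_0}(t))\Lambda^{-1}$ is norm continuous, has compact values, and vanishes at infinity. It is therefore a uniform limit of finite sums of terms $1_J(t)(y,\cdot\,)x$, with $J$ a bounded interval and $y\in\cW$. By Rellich's theorem, multiplication by $\wti A(t)-B_{T_0}(t)$ is compact from $\bsW$ to $L^2(\bbR;\cH)$. Thus $\cD_{B_{T_0}}(\wti\cD+i)^{-1}$ is a contraction plus a compact operator, and some $F$ of finite rank will do.

\emph{Step 2. For $\wti A\in\mathcal F$ and $f\in C_0^\infty((-1,1))$, one has $f(\wti\cD)-f(\cD_{B_{T_0}})\in\cB_1$.}

By Lemma \ref{l2.5}, $B$ has $N_{16a}<\infty$. Let $\beta=\beta_{8a}$. The function $w=\beta(\wti A)-\beta(B_{T_0})$ has finite variation, by hypothesis and Lemma \ref{l2.2}. If $\wti A=B_T$, then
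\[
\int_\bbR dt\,\|w(t)\|_1\le\int_\bbR ds\,\|K_\beta(s)\|_1\,|\rho_T(s)-\rho_{T_0}(s)|<\infty,
\]
with $K_\beta$ formed from $B$. For $\wti A=A$, combine the case $T=0$ with Lemma \ref{l2.5}. Now Lemma \ref{l3.3}\,$(iii)$ applies.

\emph{Step 3. Conclusion.}

Take $f(x)=g(x^2)$, so that $f(\cD)=g(\bsH_1)\oplus g(\bsH_2)$. By Step 2 and Lemma \ref{l3.3}\,$(ii)$, the difference $g(\bsH_2)-g(\bsH_1)$ is trace class for every path in $\mathcal F$. By Lemma \ref{lA.3}, its trace is the same for any two such paths whose operators $\cD$ are sufficiently close in the norm resolvent sense. Hence the trace for $B_T$ is independent of $T$, and it equals $\mu_\e(g^\sharp)$ by Lemma \ref{l3.4}. For small $\e$ it also equals the trace for $A$, because the resolvents of $\cD_{A_\e}$ and $\cD_A$ differ by $O(\omega(\e))$. Let $\e\downarrow0$ and use Theorem \ref{t2.6}.
\end{proof}

In \cite{GLMST11} and \cite{CLPS22} the additive constant in $\xi(\,\cdot\,;A_+,A_-)$ is fixed differently. The resulting functions coincide with ours, since they also satisfy \eqref{2.10} and \eqref{1.2}, and the transform in \eqref{1.2} maps $1$ to $1$.

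Growth conditions on $V$ are needed only to guarantee that the differences in \eqref{1.4} and \eqref{1.5} are trace class.

\begin{theorem}\label{t4.2}
Assume Hypothesis \ref{h2.1} with alternative $(a)$.\\
$(i)$ Suppose that for each $\psi\in C_0^\infty(\bbR)$ there is $c_\psi$ with $V(\psi(\cdot/r))=O(e^{c_\psi r^2})$ as $r\to\infty$. Then, for all large $\tau$, the semigroup difference is trace class and
\begin{equation}\label{4.2}
\tr\big(e^{-\tau\bsH_1}-e^{-\tau\bsH_2}\big)=(\tau/\pi)^{1/2}\int_\bbR\xi(\nu)e^{-\tau\nu^2}\,d\nu.
\end{equation}
$(ii)$ Suppose that $V(\psi(\cdot/r))=O(r^\alpha)$ for each $\psi$. Then this holds for all $\tau>0$, and $(I+\tau\bsH_1)^{-m}-(I+\tau\bsH_2)^{-m}\in\cB_1$ whenever $2m>\alpha$.
\end{theorem}
\begin{proof}
Rescale by $r\ge r_1$, where $r_1$ is large. The new path has $\omega(1)$ so small that its mollification with $\e=1$ is slow and $\|\cD_{A_1}(\cD_A+i)^{-1}\|\le2$. Lemmas \ref{l2.2}, \ref{l2.5}, and \ref{l3.3}, with $a=8$ and $F=0$, give for $g\in C_0^\infty((-1,1))$,
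\begin{equation}\label{4.3}
\|g(r^{-2}\bsH_2)-g(r^{-2}\bsH_1)\|_1\le C\|g\|_{C^4}\big[V(\beta_{64}(\cdot/r))+V(\beta_{1024}(\cdot/r))\big],
\end{equation}
with $C$ independent of $r$.

Let $r_j=2^{j-1}r_1$ and $\chi_j(\lambda)=\phi_1(2\lambda/r_j^2)$. On $[0,\infty)$ write $g=g\chi_1+\sum_{j\ge2}g_j$, with $g_j=g(\chi_j-\chi_{j-1})$. The first term is covered by Theorem \ref{t4.1}, and $g_j$ is supported in $[r_j^2/8,r_j^2)$. The norm $\|g_j(r_j^2\,\cdot)\|_{C^4}$ is $O(e^{-\tau r_j^2/9})$ for $g(\lambda)=e^{-\tau\lambda}$, and $O(r_j^{-2m})$ for $g(\lambda)=(1+\tau\lambda)^{-m}$. Summing \eqref{4.3} proves the trace class assertions. In the semigroup case $\sum_j|g_j^\sharp(\nu)|\le Ce^{-\tau\nu^2/2}$. By \eqref{2.11} we may therefore sum \eqref{4.1}, which gives \eqref{4.2}.
\end{proof}

\begin{example}\label{e4.3}
Let $A_-$ be the free massless Dirac operator in $\bbR^d$, and let $A_+-A_-=b_0+\sum_{j=1}^db_j\partial_j$ be symmetric with relative bound less than one. Suppose the matrix coefficients lie in $\ell^1(L^2)$, that is, their $L^2$-norms over the unit lattice cubes are summable. The Birman--Solomyak bound \cite[Theorem 4.5]{Si05} and \eqref{2.7} show that the straight path satisfies Theorem \ref{t4.2}\,$(ii)$ with $\alpha=d$, and with $\alpha=d-1$ if only $b_0$ is present. No derivatives of the coefficients are needed. Discontinuous coefficients are allowed, as is the potential $\lambda e^{-|x|}/|x|$, $|\lambda|<1/2$, in $\bbR^3$. Together with Theorem \ref{t5.3}, this also removes the assumption $b_0\in W^{4d,\infty}$ from the index formula of \cite[Theorem 1.1]{CGLNSZ}, where the limits $\xi(0_\pm)$ are shown to exist without it. $\Diamond$
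\end{example}

\begin{remark}\label{r4.4}
Compactness cannot be dropped from alternative $(b)$. Let $b$ be smooth, equal to $\pi$ for $t\le-1$ and to $0$ for $t\ge1$. Let $\alpha'=\sin b$ and $s'=-\cos b$, and let $A(t)$ be the reflection of $\bbC^2$ in the real line with angle $\alpha(t)-b(t)/2$. Then $u=e^{s}(\cos\alpha,\sin\alpha)$ is square integrable and $\bsD_+u=0$, while $\bsD_-u=-2u'\ne0$. So $\ker(\bsH_1)\neq\ker(\bsH_2)$, and $g(\bsH_2)\ne g(\bsH_1)$ for some $g$ of arbitrarily small support. For the direct sum of infinitely many copies, $V(\psi)=0$ for all $\psi\in C_0^\infty((-1,1))$, but $g(\bsH_2)-g(\bsH_1)$ is not compact. $\Diamond$
\end{remark}

\section{The Witten Index of $\bsD_{\bsA}$ as a Symmetric Mean}\label{s5}

\begin{definition}\label{d5.1}
Let $f(\lambda)=e^{-\lambda}$, or $f(\lambda)=(1+\lambda)^{-m}$ with $m\in\bbN$, or let $f\in C_0^\infty(\bbR)$ with $f(0)=1$. We call $f$ \emph{admissible} if $f(\tau\bsH_1)-f(\tau\bsH_2)\in\cB_1$ for all large $\tau$. We then write $\Delta_f(\tau)$ for its trace, and $W_f=\lim_{\tau\to\infty}\Delta_f(\tau)$ if the limit exists.
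\end{definition}

The first two choices give $W_s$ and $W_{r,m}$. Under Hypothesis \ref{h2.1}, every compactly supported $f$ is admissible by Theorem \ref{t4.1}.

Fix $\nu_0\in(0,\varrho)$. Let $\zeta(\nu)=[\xi(\nu)+\xi(-\nu)]/2$ for $0<\nu<\nu_0$, and $\zeta(\nu)=0$ for $\nu\ge\nu_0$. Put
\[
(k\star\zeta)(h)=\int_0^\infty k(\nu)\zeta(h\nu)\,d\nu,\qquad
\overline\xi(h)=\frac1h\int_0^h\zeta(\nu)\,d\nu,
\]
so that $\overline\xi(h)=(2h)^{-1}\int_{-h}^h\xi(\nu)\,d\nu$ for $h\le\nu_0$. The kernel $k_f=-2f^\sharp$ has $\int_0^\infty k_f(\nu)\,d\nu=f(0)$. For the semigroup and the $m$th resolvent power it is, respectively,
\begin{equation}\label{5.1}
k_s(\nu)=\frac{2}{\pi^{1/2}}e^{-\nu^2},\qquad
k_m(\nu)=\frac{2\,\Gamma(m+1/2)}{\pi^{1/2}\Gamma(m)}(1+\nu^2)^{-m-1/2}.
\end{equation}

\begin{lemma}\label{l5.2}
Assume Hypothesis \ref{h2.1} and let $f$ be admissible. Then $\Delta_f(h^{-2})=(k_f\star\zeta)(h)+o(1)$ as $h\downarrow0$.
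\end{lemma}
\begin{proof}
For compactly supported $f$ this is \eqref{4.1}, with no error for small $h$. Otherwise, apply Krein's theorem \cite[Theorem 8.2.1, Sect.~8.3]{Ya92} to the pair $f(\tau\bsH_2)$, $f(\tau\bsH_1)$. It gives $\xi_\tau\in L^1((0,1))$ with
\[
\tr\big(\Psi(f(\tau\bsH_2))-\Psi(f(\tau\bsH_1))\big)=\int_0^1\xi_\tau(x)\Psi'(x)\,dx,\qquad\Psi\in C^\infty(\bbR).
\]
Put $\eta(\lambda)=-\xi_\tau(f(\tau\lambda))$. Taking $\Psi\in C_0^\infty((0,\infty))$ shows that $\tr(g(\bsH_2)-g(\bsH_1))=\int_0^\infty\eta g'\,d\lambda$ for all $g\in C_0^\infty(\bbR)$. Hence $\eta$ is independent of $\tau$ and equals \eqref{1.2} on $(0,\varrho^2)$. Taking $\Psi(x)=x$ gives the absolutely convergent formula
\[
\Delta_f(\tau)=-\tau\int_0^\infty f'(\tau\lambda)\eta(\lambda)\,d\lambda.
\]
Let $\eta_0$ be the transform \eqref{1.2} of $\xi 1_{(-\nu_0,\nu_0)}$. By Fubini's theorem, the same integral with $\eta_0$ converges absolutely and equals $(k_f\star\zeta)(\tau^{-1/2})$. Finally, $\eta=\eta_0$ on $(0,\nu_0^2)$, and for fixed $\tau_0$ the ratio $\tau f'(\tau\lambda)/f'(\tau_0\lambda)$ tends to zero uniformly in $\lambda\ge\nu_0^2$ as $\tau\to\infty$.
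\end{proof}

We can now prove our principal result.

\begin{theorem}\label{t5.3}
Assume Hypothesis \ref{h2.1} and let $f$ be admissible.\\
$(i)$ $W_f$ exists if and only if $\lim_{h\downarrow0}(k_f\star\zeta)(h)$ exists, and then the two are equal.\\
$(ii)$ If $\xi_*=\lim_{h\downarrow0}\overline\xi(h)$ exists, then $W_f$ exists and
\begin{equation}\label{5.2}
W_f=\lim_{h\downarrow0}\frac1h\int_0^h\xi(\lambda;\bsH_2,\bsH_1)\,d\lambda=\lim_{h\downarrow0}\frac1{2h}\int_{-h}^h\xi(\nu;A_+,A_-)\,d\nu.
\end{equation}
$(iii)$ Suppose that $\xi(\nu)+\xi(-\nu)$ is essentially bounded from below, or from above, near $0$. If $W_s$ exists, or $W_{r,m}$ exists for one $m$, or $W_f$ exists and has the same value for all compactly supported $f$, then $\xi_*$ exists. Thus \eqref{5.2} holds for every admissible $f$.
\end{theorem}
\begin{proof}
Item $(i)$ is Lemma \ref{l5.2}.

$(ii)$ The function $\overline\xi$ is bounded on $(0,\infty)$. Let $k$ be locally absolutely continuous on $[0,\infty)$, with $k\in L^1$, $\nu k'\in L^1$, and $\nu k(\nu)\to0$ at infinity. Integration by parts and dominated convergence give
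\[
(k\star\zeta)(h)=-\int_0^\infty\nu k'(\nu)\,\overline\xi(h\nu)\,d\nu\underset{h\downarrow0}{\longrightarrow}\xi_*\int_0^\infty k(\nu)\,d\nu.
\]
This applies to $k_f$. It also applies to $k(\nu)=(4/\pi)(1-\nu^2)_+^{1/2}$, which has integral $1$ and for which \eqref{1.2} gives $(k\star\zeta)(h)=h^{-2}\int_0^{h^2}\xi(\lambda;\bsH_2,\bsH_1)\,d\lambda$ for small $h$.

$(iii)$ Decreasing $\nu_0$, changing the sign of $\zeta$, and adding a constant on $(0,\nu_0)$, we may assume $\zeta\ge0$. Let $W$ be the corresponding limit of $k_f\star\zeta$, and let $dm_h=\zeta(h\nu)\,d\nu$. Since $\overline\xi(h)=m_h([0,1])$, it suffices to show that $dm_h\to W\,d\nu$ vaguely on $[0,\infty)$.

First let $k=k_s$ or $k=k_m$. Then $\overline\xi\le(k\star\zeta)/k(1)$ is bounded, so $m_h([0,x])\le Cx$ for all $h,x>0$. The family $m_h$ is thus vaguely precompact, and the tails of $\int k(\nu/x)\,dm_h(\nu)$ are uniformly small. Any vague limit $m_0$ as $h\downarrow0$ therefore satisfies
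\[
x^{-1}\int k(\nu/x)\,dm_0(\nu)=\lim_{h\downarrow0}(k\star\zeta)(hx)=W,\qquad x>0.
\]
The measure $W\,d\nu$ satisfies the same identity. For $k_s$ the integral is a Laplace transform in the variable $\nu^2$. For $k_m$ it is an iterated Laplace transform, because
\[
(x^2+\nu^2)^{-m-1/2}=\Gamma(m+1/2)^{-1}\int_0^\infty dy\,y^{m-1/2}e^{-y(x^2+\nu^2)}.
\]
Uniqueness for Laplace transforms gives $dm_0=W\,d\nu$.

In the remaining case, linearity gives $k_f\star\zeta\to Wf(0)$ for all $f\in C_0^\infty(\bbR)$. Given $\chi\in C_0^\infty(\bbR)$, choose $f$ with $f(\lambda)=\frac12\int_\bbR\chi(q^2+\lambda)\,dq$ for $\lambda\ge0$. Polar coordinates show that $k_f(\nu)=\chi(\nu^2)$. Thus $\int\chi(\nu^2)\,dm_h(\nu)\to W\int_0^\infty\chi(\nu^2)\,d\nu$, and vague convergence follows from $m_h\ge0$.
\end{proof}

\begin{remark}\label{r5.4}
If $0$ is a left and a right Lebesgue point of $\xi$, then $\xi_*=[\xi_L(0_+)+\xi_L(0_-)]/2$, so \eqref{5.2} contains \eqref{1.6}. The Lebesgue point condition is not necessary. In Poltoratski's example \cite[Remark 4.7]{CGPST17}, $\xi$ takes the values $0$ and $1$ on the two halves of each interval between consecutive points $\pm1/n$. There is no one-sided Lebesgue point at $0$, but \eqref{5.2} gives $W_r=W_s=1/2$. On the other hand, if $\xi(\nu)=[1+\sin(\ln|\nu|)]/2$ near $0$, then $\overline\xi$ has no limit, and item $(iii)$ shows that neither $W_s$ nor any $W_{r,m}$ exists. The one-sided bound in $(iii)$ is automatic for monotone paths and for $A_+-A_-$ of finite rank. $\Diamond$
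\end{remark}

\section{Inequivalence of the Regularized Witten Indices}\label{s6}

The next theorem shows that the bound in Theorem \ref{t5.3}\,$(iii)$ is optimal.

\begin{theorem}\label{t6.1}
Let $\Omega\colon(0,1)\to(0,\infty)$ satisfy $\Omega(\nu)\to\infty$ as $\nu\downarrow0$. For each of the following two statements there is a smooth straight path for which it holds, with $A_\pm$ bounded, $A_+-A_-\in\cB_1$, and $|\xi(\nu)|\le\Omega(|\nu|)$ for a.e.\ $\nu\in(-1,1)$.\\
$(i)$ $W_{r,m}=0$ for all $m\in\bbN$, but $\limsup_{\tau\to\infty}\tr\big(e^{-\tau\bsH_1}-e^{-\tau\bsH_2}\big)=\infty$.\\
$(ii)$ $W_s=W_{r,m}=0$ for all $m\in\bbN$, but $\limsup_{h\downarrow0}\overline\xi(h)=\infty$.
\end{theorem}
\begin{proof}
Every real integrable function of compact support is Krein's spectral shift function of a pair of bounded self-adjoint operators with trace class difference (\cite[Proposition A.8]{GPS08}, cf.\ \cite[Remark 4.4]{CGPST17}). For the associated straight path all $f$ are admissible, by \eqref{2.7} and Theorem \ref{t4.2}. We take $\xi(\nu)=\zeta(|\nu|)$ and construct $\zeta$.

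For $(i)$ put $l=k_s$ and $\mathcal K_n=\{k_1,\dots,k_n\}$. For $(ii)$ put $l=1_{(0,1)}$ and $\mathcal K_n=\{k_s,k_1,\dots,k_n\}$. By Lemma \ref{l5.2} it suffices to find a real $\zeta\in L^1((0,1))$ with $|\zeta|\le\Omega$ such that, as $h\downarrow0$, $k\star\zeta\to0$ for all $k\in\bigcup_n\mathcal K_n$, while $\limsup\,l\star\zeta=\infty$.

The Mellin transforms $\widehat k(y)=\int_0^\infty k(\nu)\nu^{iy}\,d\nu$ are
\[
\widehat{1_{(0,1)}}(y)=\frac1{1+iy},\qquad
\widehat k_s(y)=\frac{\Gamma((1+iy)/2)}{\pi^{1/2}},\qquad
\widehat k_m(y)=\widehat k_s(y)\,\frac{\Gamma(m-iy/2)}{\Gamma(m)}.
\]
In both cases $\widehat k(y)/\widehat l(y)\to0$ as $y\to\infty$, for every $k\in\mathcal K_n$. Let $e_{y,L}(\nu)=\phi_1(L^{-1}\ln\nu)\,\nu^{iy}$. For integrable $k$, dominated convergence gives
\[
\sup_{h>0}\big|(k\star e_{y,L})(h)-\widehat k(y)e_{y,L}(h)\big|\underset{L\to\infty}{\longrightarrow}0.
\]
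Choose first $y$ and then $L$ large. Then $\zeta_n=\Re\big(n\,e_{y,L}/\widehat l(y)\big)\in C_0^\infty((0,\infty))$ satisfies
\[
(l\star\zeta_n)(1)\ge n-1,\qquad\sup_{h>0}|(k\star\zeta_n)(h)|\le2^{-n},\quad k\in\mathcal K_n.
\]
Moreover, $(k\star\zeta_n)(h)\to0$ as $h\downarrow0$ for every integrable $k$.

Put $h_0=1$ and $z_n=\zeta_n(\cdot/h_n)$. Choose $h_n<h_{n-1}/2$ inductively, so small that the $z_n$ have disjoint supports in $(0,1)$ and
\[
|z_n|\le\Omega,\qquad\|z_n\|_{L^1}\le2^{-n}h_{n-1},\qquad\Big|\sum_{j<n}(l\star z_j)(h_n)\Big|\le1.
\]
Let $\zeta=\sum_nz_n$. For $k\in\bigcup_n\mathcal K_n$, the series $\sum_nk\star z_n$ converges uniformly and each term tends to zero at $0$. Hence $k\star\zeta\to0$. For $j>n$ one has $|(l\star z_j)(h_n)|\le\|l\|_\infty h_n^{-1}\|z_j\|_{L^1}\le2^{-j}\|l\|_\infty$. Therefore $(l\star\zeta)(h_n)\ge n-2-\|l\|_\infty$.
\end{proof}

These paths satisfy \eqref{1.3}, so item $(i)$ is a counterexample within the setting of \cite{CGPST17} itself.

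\appendix
\section{Some Operator Theoretic Tools}\label{sA}

We use the Helffer--Sj\"ostrand formula \cite[Ch.~8]{DS99}. Each $f\in C_0^\infty((-c,c))$ has an extension $\wti f\in C_0^\infty((-c,c)+i(-1,1))$ with $|\overline\partial\wti f(z)|\le C\|f\|_{C^4}|\Im z|^3$. With $d\sigma_f=\pi^{-1}\overline\partial\wti f\,dx\,dy$, every self-adjoint $S$ satisfies
\begin{equation}\label{A.1}
f(S)=\int(S-z)^{-1}\,d\sigma_f(z),\qquad f'(S)=-\int(S-z)^{-2}\,d\sigma_f(z).
\end{equation}
For self-adjoint $S_0,S_1$, put $Z=(S_1+i)^{-1}-(S_0+i)^{-1}$ and $\Theta_j(z)=(S_j+i)(S_j-z)^{-1}$. Then $(S_1-z)^{-1}-(S_0-z)^{-1}=\Theta_1Z\Theta_0$, and so
\begin{equation}\label{A.2}
f(S_1)-f(S_0)=\int\Theta_1Z\Theta_0\,d\sigma_f,\qquad\|f(S_1)-f(S_0)\|\le C\|f\|_{C^4}\|Z\|.
\end{equation}

\begin{lemma}\label{lA.1}
Let $S$ be self-adjoint, $c\ge1$, and let $Q,L$ be bounded with $\|L\|\le1/(4c)$. If $Y=Q(S+i)^{-1}-LQ\in\cB_1$, then $\|QE^c_S\|_1\le4c\|Y\|_1$.
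\end{lemma}
\begin{proof}
Let $U=(S+i)E^c_S$, so that $\|U\|\le2c$. The operator $X=QE^c_S$ satisfies $X=LXU+YU$. Iteration gives $X=\sum_{n\ge0}L^nYU^{n+1}$, which converges in $\cB_1$.
\end{proof}

\begin{lemma}\label{lA.2}
Let $S_0,S_1$ be self-adjoint on a common domain, and let $c,\kappa\ge1$. Suppose that $\|S_0(S_1+i)^{-1}-F\|\le\kappa$ for some $F\in\cB_1$. Put $P=E^{4\kappa c}_{S_0}$, and suppose that $\ell=\|ZP\|_1+\|F\|_1<\infty$. Then, for $f\in C_0^\infty((-c,c))$ and with $C$ depending only on $c$,
\begin{gather*}
\|(I-P)E^c_{S_1}\|_1\le4c\ell,\qquad\|f(S_1)-f(S_0)\|_1\le C\|f\|_{C^4}\ell,\\
\big|\tr\big(f(S_1)-f(S_0)\big)+\tr\big(Z(S_0+i)^2f'(S_0)\big)\big|\le C\|f\|_{C^4}\|Z\|\ell.
\end{gather*}
\end{lemma}
\begin{proof}
Let $Q=I-P$ and $R_1=(S_1+i)^{-1}$. Let $J$ be the inverse of $S_0$ on the range of $Q$, extended by zero, so that $\|J\|\le1/(4\kappa c)$. Then
\[
QR_1=QR_1Q+QZP=J(S_0R_1-F)Q+(JFQ+QZP),
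\]
and Lemma \ref{lA.1} gives the first bound. With $\Delta=f(S_1)-f(S_0)$, \eqref{A.2} gives
\[
\Delta=\int\Theta_1ZP\Theta_0\,d\sigma_f+f(S_1)E^c_{S_1}Q,
\]
which proves the second. The trace of the last term is $\tr(Q\Delta\,E^c_{S_1}Q)$, and its modulus is at most $4c\ell\|\Delta\|$. In the trace of the integral we may replace $\Theta_1$ by $\Theta_0$ at the cost $C\|f\|_{C^4}\|Z\|\ell$, since $\Theta_1-\Theta_0=(z+i)\Theta_1Z\Theta_0$. Finally, $\int P\Theta_0^2\,d\sigma_f=-(S_0+i)^2f'(S_0)$ by \eqref{A.1}.
\end{proof}

\begin{lemma}\label{lA.3}
There is an absolute constant $c_0>0$ with the following property. Let the self-adjoint operators $S_0,S_1$ anticommute with a self-adjoint unitary operator $\gamma$. Suppose that $f(S_1)-f(S_0)\in\cB_1$ for all $f\in C_0^\infty((-1,1))$, and that $\|Z\|<c_0$. Then $\Phi(f)=\tr(\gamma[f(S_1)-f(S_0)])$ vanishes for all such $f$.
\end{lemma}
\begin{proof}
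For odd $f$ the difference anticommutes with $\gamma$, so $\Phi(f)=0$. Let $h,k\in C_0^\infty((-1,1))$ be odd, and write $h_j=h(S_j)$, $k_j=k(S_j)$. Then
\[
h_1k_1-h_0k_0=(h_1-h_0)k_1+h_0(k_1-k_0)=k_1(h_1-h_0)+(k_1-k_0)h_0.
\]
Cyclicity of the trace and anticommutation give $\Phi(hk)=-\Phi(hk)=0$. Every even $f$ with $f(0)=0$ is such a product, with $h=f/x$. Hence $\Phi(f)=bf(0)$ for a constant $b$.

Fix a smooth, real, odd function $\vartheta$ equal to $1$ on $[1/2,\infty)$, and let $u=e^{i\pi\vartheta}$. Then $u+1\in C_0^\infty((-1,1))$. The operators $\gamma u(S_j)$ are self-adjoint and unitary, so $P_j=[I+\gamma u(S_j)]/2$ are orthogonal projections, and $b=\Phi(u+1)/2=\tr(P_1-P_0)$. By \cite{ASS94}, this trace equals
\[
\dim\ker(P_1-P_0-I)-\dim\ker(P_1-P_0+I).
\]
If $c_0$ is small, \eqref{A.2} gives $\|P_1-P_0\|<1$, and hence $b=0$.
\end{proof}

\begin{lemma}\label{lA.4}
Let $\Gamma_t\colon L^2(\bbR;\cH)\to\cH$ be the contraction $\Gamma_tu=(\Pi u)(t)$, and let $w\colon\bbR\to\cB_1(\cH)$ be bounded and continuous in operator norm, with $\int dt\,\|w(t)\|_1<\infty$.\\
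$(i)$ One has $\Pi\bsw\Pi=\int dt\,\Gamma_t^*w(t)\Gamma_t$, and $\|\Pi\bsw\Pi\|_1\le\int dt\,\|w(t)\|_1$.\\
$(ii)$ One has $\|\bsw\Pi^2\|_1\le C\big(\Var w+\int dt\,\|w(t)\|_1\big)$.
\end{lemma}
\begin{proof}
Item $(i)$ follows by comparing quadratic forms. For $(ii)$, the Birman--Solomyak bound \cite[Theorem 4.5]{Si05} gives $\|1_J\Pi^2\|_1\le C$ in $L^2(\bbR)$ for all intervals $J$ of length at most one. On $[n,n+1)$, approximate $w$ by the step functions
\[
w(n)1_{[n,n+1)}+\sum_j[w(t_j)-w(t_{j-1})]1_{[t_j,n+1)},\qquad n=t_0<t_1<\cdots.
\]
Lower semicontinuity of the trace norm yields
\[
\|1_{[n,n+1)}\bsw\Pi^2\|_1\le C\big(\|w(n)\|_1+\Var_{[n,n+1]}w\big).
\]
Since $\|w(n)\|_1\le\int_n^{n+1}dt\,\|w(t)\|_1+\Var_{[n,n+1]}w$, summation over $n\in\mathbb Z$ completes the proof.
\end{proof}

\end{document}
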